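\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gap}[1]{\lVert #1\rVert}

\title{Counting generic and ergodic measures for an interval translation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2004, Buzzi and Hubert bounded the number of nonatomic ergodic measures of an interval translation map on $N$ intervals. Without flips the optimal bound is $N-1$, but when flips are allowed their bound is $2N$. We close this gap, showing that the optimal bound is $N-1$ in both cases. We also take up, for these maps, the question of Chaika and Masur on the number of generic measures. Here the answer is twice as large: there are at most $2N-2$ nonatomic generic measures, and there are maps without flips that have at least $2N-16$ of them.
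\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon[0,1]\to[0,1]$ be an \emph{interval translation map} (ITM) on $N$ intervals, meaning that there are points $0=p_0<p_1<\dots<p_N=1$ such that $f$ is an isometry on each interval $(p_{i-1},p_i)$. Unless stated otherwise we allow \emph{flips}, that is, isometries that reverse orientation. The images of the intervals may overlap; when they do not, $f$ is an interval exchange transformation (IET). Interval translation maps were introduced by Boshernitzan and Kornfeld~\cite{BK}, who showed that their attractors can be Cantor sets. The version with flips is due to Buzzi and Hubert~\cite{BH}, and serves as a rigid model for piecewise monotone maps without periodic points.

A basic problem is to determine how many different statistical behaviors the infinite orbits of such a map can have. For a minimal IET without flips, Katok~\cite{Katok} and Veech~\cite{Veech} proved that there are at most $N/2$ ergodic measures. For an ITM without flips, the work of Buzzi and Hubert~\cite{BH} gives at most $N-1$ nonatomic ergodic measures. This number is attained, by examples of Bruin and Troubetzkoy~\cite{BT} for $N=3$ and of Bruin~\cite{Bruin} in general (see~\cite{DSvS} for an overview). When flips are allowed, the bound in~\cite{BH} is $2N$, leaving a gap of a factor of two.

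The ergodic measures do not account for every orbit that has a limiting distribution. A Borel probability measure $\mu$ is called \emph{generic} if there is a point $x$, called a \emph{generic point} for $\mu$, such that
$$
\frac1n\sum_{i=0}^{n-1}\delta_{f^ix}\longrightarrow\mu
$$
in the weak* topology. Every ergodic measure is generic. Chaika and Masur~\cite{CM} found an IET for which the converse fails, and asked how many generic measures an IET can have. Cyr and Kra~\cite{CK} proved that a minimal IET on $N>2$ intervals has at most $N-2$, and Masur~\cite{Masur} gave a bound in terms of the genus and the number of singularities for measures that are generic in both time directions. The proof in~\cite{CK} uses the fact that an IET has at most $(N-1)n+1$ itineraries of length $n$, and this count is lost when the images of the intervals overlap. We show:

\begin{theorem}\label{th:generic}
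An interval translation map on $N$ intervals has at most $2N-2$ nonatomic generic measures.
\end{theorem}

In view of the bounds above, one might expect the correct answer to be close to $N$. It is not, even without flips.

\begin{theorem}\label{th:sharp}
For every $N\geq10$, there is an interval translation map on $N$ intervals, without flips, that has at least $2N-16$ nonatomic generic measures.
\end{theorem}

For ergodic measures, on the other hand, the factor of two can be removed.

\begin{theorem}\label{th:ergodic}
An interval translation map on $N$ intervals, with or without flips, has at most $N-1$ nonatomic ergodic measures.
\end{theorem}

By Bruin's examples, Theorem~\ref{th:ergodic} is optimal for every $N$. Neither upper bound assumes minimality or the absence of periodic points. The restriction to nonatomic measures is necessary, since an interval of periodic points carries uncountably many ergodic measures.

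Theorems~\ref{th:generic} and~\ref{th:sharp} determine the maximal number of nonatomic generic measures only up to an additive constant, and we do not know its exact value. Nor do we know the least $N$ for which it exceeds $N-1$; Theorem~\ref{th:sharp} shows that this happens for all $N\geq16$.

\section{Background and notation}\label{sec:background}

Fix an ITM $f$ on $N$ intervals. Write $I_i=(p_{i-1},p_i)$ and $E=\{p_0,\dots,p_N\}$, and let $f_i$ be the isometry of $\R$ that agrees with $f$ on $I_i$. The values of $f$ on $E$ play no role.

For a word $w=w_0\cdots w_{n-1}$ in the alphabet $\{1,\dots,N\}$, we write $|w|=n$ and set
$$
f_w=f_{w_{n-1}}\circ\dots\circ f_{w_0},\qquad
C(w)=\{x\colon f^ix\in I_{w_i}\text{ for }0\leq i<n\}.
$$
For $n\geq1$, the set $C(w)$ is an open interval, possibly empty, on which $f^n=f_w$. Its points are said to \emph{follow} $w$. The \emph{natural coding} of $f$ is the one-sided subshift $X$ of all sequences whose prefixes $w$ satisfy $C(w)\neq\emptyset$. For $\omega\in X$ we write $\omega[s,t)=\omega_s\cdots\omega_{t-1}$, and $[w]$ denotes the set of sequences beginning with $w$. For finite words $V$ and $W$, we let $\operatorname{fr}(W,V)$ be the number of occurrences of $W$ in $V$, divided by $|V|$.

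A point $x$ whose orbit avoids $E$ has an \emph{itinerary} $\iota(x)\in X$. Every point of $[0,1]$ has at most two one-sided itineraries, obtained by approaching it from the left or from the right. The $2N-2$ one-sided itineraries of $p_1,\dots,p_{N-1}$ are the \emph{critical itineraries}.

An isometry of $\R$ with a bounded orbit has order at most two. Therefore a point whose itinerary is eventually periodic has a finite orbit. We also need the following standard observation.

\begin{lemma}\label{lem:open}
If $U\subset[0,1]\setminus E$ is open and $f(U)\subset U$, then every point of $U$ has a finite orbit.
\end{lemma}

\begin{proof}
Each component of $U$ is mapped isometrically into a component of $U$, and only finitely many components are longer than any given positive number. So the images of a component eventually lie in a component $J$ that some $f^k$ maps isometrically into itself. Then $f^{2k}$ is the identity on $J$.
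\end{proof}

Let $I'$ be the set of points whose orbit is infinite and avoids $E$, and let $X'=\iota(I')$.

\begin{lemma}\label{lem:coding}
The map $\iota\colon I'\to X'$ is a homeomorphism, and $X\setminus X'$ is countable. Every nonatomic generic measure of $f$ is carried by $I'$ and has a generic point in $I'$.
\end{lemma}

\begin{proof}
The map $\iota$ is continuous because each $C(w)$ is open. Let $U$ be the interior of the set of points whose orbits avoid $E$. By Lemma~\ref{lem:open}, all points of $U$ have finite orbits. If the intervals $C(w)$ containing some $x\in I'$ did not shrink to $x$, then $x$ would share its itinerary with a point of $U$, and so its orbit would be finite. Thus $\iota$ is injective and has a continuous inverse.

Suppose $\omega\in X$ is not eventually periodic, and choose $x$ in the closure of every $C(\omega[0,n))$. If the orbit of $x$ avoids $E$, then $\omega=\iota(x)$ and $x\in I'$. Otherwise $x$ lies in a fixed countable set and $\omega$ is one of its one-sided itineraries. Hence $X\setminus X'$ is countable.

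Finally, let $x$ be generic for a nonatomic measure $\mu$. Its orbit is infinite, so it visits $E$ only finitely often, and after replacing $x$ by an iterate we have $x\in I'$. A finite orbit that avoids $E$ is contained in $U$, and so the complement of $I'\cup U$ is countable. The orbit of $x$ never enters the open set $U$. Therefore $\mu(U)=0$ and $\mu(I')=1$.
\end{proof}

If a sequence of probability measures and a candidate limit are all carried by a subspace, then weak* convergence can be tested in that subspace. So Lemma~\ref{lem:coding} shows that a point $x\in I'$ is generic for a nonatomic measure if and only if $\iota(x)$ is generic for a nonatomic measure on $X$. The two measures correspond under $\iota$, and each determines the other.

\section{Main results}

Theorem~\ref{th:generic} rests on the fact that every infinite orbit copies a long prefix of a critical itinerary, and does so within a time proportional to the length of that prefix. The proof uses the intervals that form the vertices of Hofbauer's Markov diagram~\cite{Hofbauer}.

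\begin{theorem}\label{th:main}
Let $x\in I'$ and $\omega=\iota(x)$. There exists $t_0$ such that for every $n\geq1$ there is some $s\leq t_0+2Nn$ for which $\omega[s,s+n)$ is a prefix of a critical itinerary.
\end{theorem}

\begin{proof}
Enlarge $I_1$ by all points to its left and $I_N$ by all points to its right, and call the resulting intervals $\hat I_1,\dots,\hat I_N$. Extend $f$ by using $f_i$ on $\hat I_i$. Let $\hat C(w)$ be the set of points of $\R$ that follow $w$ under the extended map, and set
$$
D(w)=f_w(\hat C(w)).
$$
For the empty word, both sets are $\R$.

Suppose that $i$ is a letter, $\hat C(iw)\neq\emptyset$, and $D(iw)\neq D(w)$. Then $\hat C(iw)=\hat I_i\cap f_i^{-1}\hat C(w)$ is a proper subinterval of $f_i^{-1}\hat C(w)$, and so it shares a finite endpoint with $\hat I_i$. This means that $iw$ is a prefix of a critical itinerary.

Set $D_t=D(\omega[0,t))$, and let $V_t$ be the shortest suffix of $\omega[0,t)$ such that $D(V_t)=D_t$. By the preceding paragraph, $V_t$ is either empty or a prefix of a critical itinerary.

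We claim that $D_t$ is bounded for all large $t$. If not, the nested intervals $\hat C(\omega[0,t))$ are all unbounded on the same side. Then $\omega$ is the itinerary of $+\infty$ or $-\infty$ under the map induced on this two-point set. It is thus eventually periodic, contradicting $x\in I'$. Choose $t_0$ such that $D_t$ is bounded for all $t\geq t_0$.

Next we claim that the intervals $D_t$ with $t\geq t_0$ are pairwise distinct. If $t_0\leq t<t'$ and $w=\omega[t,t')$, then
$$
D_{t'}=f_w\bigl(D_t\cap\hat C(w)\bigr).
$$
If $D_{t'}=D_t$, comparing lengths shows that $D_t\subset\hat C(w)$ and $f_w(D_t)=D_t$. Since $f^tx\in D_t$, the itinerary of $f^tx$ is $www\cdots$, again a contradiction.

At most $(2N-2)n+1$ words of length at most $n$ are empty or prefixes of critical itineraries. The $2Nn+1$ words $V_t$ with $t_0\leq t\leq t_0+2Nn$ are distinct, and so one of them has length greater than $n$. For this $t$, take $s=t-|V_t|$.
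\end{proof}

We combine this with an observation of Cyr and Kra~\cite{CK}: a window in a generic sequence has nearly the limiting statistics if its length is comparable to its position, and so such windows distinguish different generic measures.

\begin{corollary*}[Theorem~\ref{th:generic}]
An interval translation map on $N$ intervals has at most $2N-2$ nonatomic generic measures.
\end{corollary*}

\begin{proof}
Suppose there are $k$ such measures. By Lemma~\ref{lem:coding}, there are sequences $\omega^1,\dots,\omega^k\in X'$ that are generic for distinct measures $\nu_1,\dots,\nu_k$ on $X$. For each $j$ and $n$, let $V^j_n=\omega^j[s,s+n)$ be the word given by Theorem~\ref{th:main}.

Fix a word $W$. The number of occurrences of $W$ in $\omega^j[0,t)$ is $t\nu_j([W])+o(t)$. Applying this at $t=s$ and $t=s+n$, and using $s=O(n)$, we obtain
$$
\lim_{n\to\infty}\operatorname{fr}(W,V^j_n)=\nu_j([W]).
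$$
Any two of the measures differ on some cylinder. So for large $n$, the words $V^1_n,\dots,V^k_n$ are distinct. Each is the prefix of length $n$ of a critical itinerary, and therefore $k\leq2N-2$.
\end{proof}

\section{Ergodic measures in the presence of flips}

When $f$ has no flips, every invariant measure gives the displacement $f(x)-x$ mean zero. This is a linear relation among the masses of $I_1,\dots,I_N$, and it accounts for the difference between $N$ and $N-1$. With flips, the displacement is no longer constant on the intervals. We replace the linear relation by an arithmetic statement.

\begin{proposition}\label{prop:dense}
Let $\mu_1,\dots,\mu_k$ be distinct nonatomic ergodic measures of $f$, and write $\mu=(\mu_1,\dots,\mu_k)$. Then the subgroup $\Gamma$ of $\R^k$ generated by $\mu(I_1),\dots,\mu(I_N)$ is dense.
\end{proposition}

\begin{proof}
The function $F(x)=\mu([0,x])$ is continuous and $F(E)\subset\Gamma$. By invariance,
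$$
F(y)=\sum_{i=1}^N\mu\bigl(I_i\cap f_i^{-1}[0,y]\bigr).
$$
If $y\notin f_i(I_i)$, the $i$-th term is $0$ or $\mu(I_i)$. If $y=f_i(x)$ with $x\in I_i$, it is $F(x)-F(p_{i-1})$ or $F(p_i)-F(x)$, depending on the orientation of $f_i$. Therefore
\begin{equation}\label{eq:congruence}
F(y)\equiv\sum_{x\notin E,\ f(x)=y}\pm F(x)\pmod\Gamma.
\end{equation}

Let $g(x)$ be the distance from $F(x)$ to $\Gamma$. This function is continuous and vanishes on $E$, and~\eqref{eq:congruence} gives
\begin{equation}\label{eq:transfer}
g(y)\leq\sum_{x\notin E,\ f(x)=y}g(x).
\end{equation}
The right side is continuous in $y$, because $g$ vanishes on $E$. The two sides have the same Lebesgue integral, because each $f_i$ is an isometry. Hence equality holds in~\eqref{eq:transfer} for every $y$. In particular, $g(f(x))\geq g(x)$ for all $x\notin E$.

It follows that the open set $U=\{g>0\}$ satisfies the hypotheses of Lemma~\ref{lem:open}, and so is disjoint from $I'$. Ergodic measures are generic, and thus Lemma~\ref{lem:coding} gives $\mu(U)=0$. So $F$, and hence $g$, is constant on each component of $U$. But $g$ vanishes at the endpoints of any such component. We conclude that $U$ is empty, meaning that $F$ takes its values in $\overline\Gamma$.

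The range of $F$ is connected and contains $0$. It therefore lies in the identity component of the closed group $\overline\Gamma$, which is a linear subspace of $\R^k$. Distinct ergodic measures are linearly independent, and so the range of $F$ spans $\R^k$. Thus $\overline\Gamma=\R^k$.
\end{proof}

A subgroup of $\R^k$ with at most $k$ generators is either a lattice or contained in a proper subspace. So when $k\geq1$, Proposition~\ref{prop:dense} forces $N\geq k+1$. (This way of gaining one is familiar from the theory of dimension groups; see~\cite{Effros}.) We have proved:

\begin{corollary*}[Theorem~\ref{th:ergodic}]
An interval translation map on $N$ intervals, with or without flips, has at most $N-1$ nonatomic ergodic measures.
\end{corollary*}

\section{Sharpness}\label{sec:sharp}

It remains to show that the coefficient $2$ in Theorem~\ref{th:generic} cannot be lowered.

\begin{theorem*}[Theorem~\ref{th:sharp}]
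For every $N\geq10$, there is an interval translation map on $N$ intervals, without flips, that has at least $2N-16$ nonatomic generic measures.
\end{theorem*}

We first describe the plan. The proof of Theorem~\ref{th:generic} shows what is required: at every large scale, almost all of the critical itineraries must have different statistics. In particular, the two sides of a typical discontinuity must carry different measures.

We maintain two invariant measures $\alpha$ and $\beta$ using a bounded number of discontinuities, and visit the remaining $r$ discontinuities in cyclic order. At each visit, the itineraries on the two sides of the current discontinuity are prolonged by high powers of two words, which mix $\alpha$ and $\beta$ in prescribed proportions. The powers are so high that they are still much longer than the words repeated $r-2$ visits later. An orbit can therefore pass from one power to a later one with the same proportions, and this makes it generic.

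The prolongation is a variant of Rauzy induction~\cite{Rauzy}, and the use of rapidly growing exponents to keep two measures apart goes back to Keane~\cite{Keane}. We work with a map without flips on an arbitrary compact interval, which can be rescaled to $[0,1]$ at the end.

Let $p,p'$ be points and $\varepsilon\in\{+1,-1\}$. A word $w$ is a \emph{passage} from $p$ to $p'$ with \emph{sign} $\varepsilon$, \emph{gap} $\lambda$, and \emph{range} $\rho$ if $0<\lambda\leq\rho$ and, for all $0<t<\rho$,
$$
p+\varepsilon t\in C(w)\qquad\text{and}\qquad f^{|w|}(p+\varepsilon t)=p'+\varepsilon(t-\lambda).
$$

\begin{lemma}\label{lem:passage}
Let $P_1,\dots,P_k$ be passages of the same sign $\varepsilon$, each ending where the next begins, that lead from $p$ to $p'$. Suppose their gaps are $\lambda_1,\dots,\lambda_k$ and all of their ranges are at least $\rho$. Set $\Lambda=\lambda_1+\dots+\lambda_k$.
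\begin{enumerate}
\item If $\Lambda-\lambda_k<t<\rho$, then $p+\varepsilon t$ follows $P_1\cdots P_k$ and arrives at $p'+\varepsilon(t-\Lambda)$.
\item If $P$ is a passage from $q$ to $p$ with sign $-\varepsilon$ and gap $\lambda$, where $\Lambda<\lambda\leq\rho$, then $PP_1\cdots P_k$ is a passage from $q$ to $p'$ with sign $-\varepsilon$, gap $\lambda-\Lambda$, and range $\lambda-\Lambda+\lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the numbers $t-\lambda_1-\dots-\lambda_i$ with $0\leq i<k$ all lie in $(0,\rho)$, so the passages can be applied one after another. For (2), let $0<t<\lambda-\Lambda+\lambda_k$. The passage $P$ takes $q-\varepsilon t$ to $p+\varepsilon(\lambda-t)$. By (1), this point then arrives at $p'-\varepsilon\bigl(t-(\lambda-\Lambda)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Set $r=N-7\geq3$ and $\kappa=r-2$. Let $L_n=100^{n^2-1}$, and let $(\theta_n)$ be a sequence of period $\kappa$ that takes $\kappa$ distinct values in $(1,2]$.

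\subsection*{Step 1} (\emph{Construction of the words}):
Name the $N$ letters of the alphabet
$$
a_1,\ b_1,\ c_1,\ d_1,\ e_1,\ z_1,\ y_1,\ x_1,\dots,x_r,
$$
and set $y_{i+1}=x_i$ for $1\leq i<r$. For $n=1,2,\dots$ define, in the order written,
\begin{equation}\label{eq:words}
\begin{aligned}
c_{n+1}&=c_nz_n, & z_{n+1}&=z_n(a_nc_{n+1})^{j_n},\\
d_{n+1}&=d_ne_n, & e_{n+1}&=e_n(b_ny_nd_{n+1})^{k_n},\\
a_{n+1}&=a_nd_{n+1}b_ny_n, & b_{n+1}&=b_nx_n,\\
y_{n+r}&=y_n(c_{n+1}a_{n+1})^{l_n},\qquad & x_{n+r}&=x_n(y_{n+1}d_{n+1}b_{n+1})^{m_n}.
\end{aligned}
\end{equation}
Here $j_n,k_n,l_n,m_n$ are the least positive integers for which
\begin{equation}\label{eq:targets}
|z_{n+1}|\geq\theta_{n+1}L_{n+1},\quad |e_{n+1}|\geq L_{n+1},\quad
|y_{n+r}|\geq L_{n+r-1},\quad |x_{n+r}|\geq L_{n+r-1}.
\end{equation}
Up to cyclic permutation, the four words raised to these powers are
$$
u_n=c_{n+1}a_n,\quad u_n'=d_{n+1}b_ny_n,\quad v_n=c_{n+1}a_{n+1},\quad w_n=d_{n+1}b_{n+1}y_{n+1}.
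$$

We claim that for all $n\geq1$,
\begin{equation}\label{eq:lengths}
\begin{gathered}
|z_n|,\ |e_n|,\ |x_{n+1}|,\ |y_{n+1}|\leq3L_n,\\
|b_{n+1}|,\ |c_{n+1}|,\ |d_{n+1}|\leq5L_n,\qquad |a_{n+1}|\leq16L_n.
\end{gathered}
\end{equation}
The first line holds for $n=1$. If it holds up to $n$, then the second line follows by summing the recursions, since $L_1+\dots+L_n\leq1.1L_n$. The words $u_n,u_n',v_n,w_n$ then have length at most $21L_n$. So each length in~\eqref{eq:targets} exceeds its lower bound by at most $21L_n\leq L_{n+1}$, which continues the induction. The same estimates show that all of the exponents are at least $2$.

\subsection*{Step 2} (\emph{Choice of the gaps}):
To each symbol $P$ among $a_n,b_n,c_n,d_n,e_n,x_n,y_n,z_n$ we assign a number $\gap{P}>0$, which will be its gap. (The symbols $x_i$ and $y_{i+1}$ receive separate numbers, even when they denote the same letter.) Lemma~\ref{lem:passage} dictates the equations
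\begin{equation}\label{eq:gaps}
\begin{aligned}
\gap{y_n}&=\gap{y_{n+r}}+l_n\bigl(\gap{c_{n+1}}+\gap{a_{n+1}}\bigr),\\
\gap{x_n}&=\gap{x_{n+r}}+m_n\bigl(\gap{y_{n+1}}+\gap{d_{n+1}}+\gap{b_{n+1}}\bigr),\\
\gap{b_n}&=\gap{b_{n+1}}+\gap{x_n},\\
\gap{a_n}&=\gap{a_{n+1}}+\gap{d_{n+1}}+\gap{b_n}+\gap{y_n},\\
\gap{z_n}&=\gap{z_{n+1}}+j_n\bigl(\gap{a_n}+\gap{c_{n+1}}\bigr),\\
\gap{c_n}&=\gap{c_{n+1}}+\gap{z_n},\\
\gap{e_n}&=\gap{e_{n+1}}+k_n\bigl(\gap{b_n}+\gap{y_n}+\gap{d_{n+1}}\bigr),\\
\gap{d_n}&=\gap{d_{n+1}}+\gap{e_n}.
\end{aligned}
\end{equation}
Read in order, these determine the numbers of index $n$ from those of larger index. Set $S_n=\max\{\gap{c_n},\gap{d_n}\}$. For nonnegative numbers, the equations of index $n$ imply that every number of index $n$ is at most $S_n$, and that $S_{n+1}\leq\gap{a_n}\leq S_n$.

Given $M$, assign the value $1$ to all numbers of index greater than $M$, solve the equations for $n=M,\dots,1$, and rescale so that $S_1=1$. All of the resulting numbers lie in $[0,1]$. Passing to a limit along a subsequence of values of $M$, we obtain a nonnegative solution of~\eqref{eq:gaps} with $S_1=1$.

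This solution is positive. If $S_{n+1}=0$, then all numbers of index greater than $n$ vanish, and so $S_n=0$. Hence $S_n>0$ for all $n$. Therefore $\gap{y_n}\geq\gap{a_{n+1}}\geq S_{n+2}>0$, and the remaining equations show that the other numbers are positive too.

Moreover, for all $n\geq1$ we have
\begin{equation}\label{eq:order}
\begin{gathered}
\gap{c_n}>\gap{z_n}>\gap{a_n}>\gap{y_n}>\gap{c_{n+1}},\\
\gap{d_n}>\gap{e_n}>\gap{a_n}>\gap{b_n}>\gap{x_n}>\gap{d_{n+1}}.
\end{gathered}
\end{equation}
The inequality $\gap{e_n}>\gap{a_n}$ uses $k_n\geq2$ and $\gap{y_n}>\gap{a_{n+1}}$. The others are immediate from~\eqref{eq:gaps}.

\subsection*{Step 3} (\emph{Construction of the map}):
Define $s_1<\dots<s_r$ by
$$
s_r=-20,\qquad s_i=2s_{i+1}-\gap{x_i}-\gap{y_{i+1}}\quad(1\leq i<r),
$$
and extend the notation by $s_{n+r}=s_n$. The $r+6$ points
$$
s_1,\ \dots,\ s_r,\ -15,\ -10,\ -5,\ 0,\ 5,\ 10
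$$
cut $\R$ into $N$ intervals, each of length at least $5$. Label them from left to right by $y_1,x_1,\dots,x_r,b_1,e_1,d_1,c_1,z_1,a_1$. We construct $f$ so that each word from Step 1 is a passage, with the gap from Step 2 and the following data:
$$
\begin{array}{c|cccccccc}
 & c_n & z_n & a_n & d_n & e_n & b_n & x_n & y_n\\ \hline
\text{from} & 0 & 10 & 10 & 0 & -10 & -10 & s_n & s_n\\
\text{sign} & + & - & + & - & + & - & + & -\\
\text{to} & 10 & 10 & 0 & -10 & -10 & s_n & s_{n+1} & 0
\end{array}
$$

A one-letter passage from $p$ to $p'$ with sign $\varepsilon$ and gap $\lambda$ requires $f$ to be the translation by $p'-p-\varepsilon\lambda$ on the corresponding interval. We use this as the definition of $f$. The interval $(s_i,s_{i+1})$ with $i<r$ is constrained by both $x_i$ and $y_{i+1}$, and the two translations agree by the choice of $s_i$. The leftmost interval is translated to the right and the rightmost to the left. So $f$ maps any sufficiently large interval $[-R,R]$ into itself, and on it $f$ is an ITM on $N$ intervals without flips. The one-letter passages have range $5$, which exceeds every gap.

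We now show by induction that the words in~\eqref{eq:words} are passages. In each product, the table shows that consecutive factors have matching endpoints, and that all factors after the first have the sign opposite to that of the first. By Lemma~\ref{lem:passage}(2) and~\eqref{eq:gaps}, it suffices to check that the range of each later factor is at least the gap of the first. The lemma then gives the following information on the new ranges:
\begin{equation}\label{eq:ranges}
\begin{aligned}
\rho(c_{n+1})&=\gap{c_n}, & \rho(z_{n+1})&>\gap{c_{n+1}},\\
\rho(d_{n+1})&=\gap{d_n}, & \rho(e_{n+1})&>\gap{d_{n+1}},\\
\rho(a_{n+1})&>\gap{y_n}, & \rho(b_{n+1})&=\gap{b_n},\\
\rho(y_{n+r})&>\gap{a_{n+1}},\qquad & \rho(x_{n+r})&>\gap{b_{n+1}}.
\end{aligned}
\end{equation}

We use~\eqref{eq:order}, together with~\eqref{eq:ranges} for the passages already constructed; one-letter factors need no check. Since $r\geq3$, each of $y_n$ and $y_{n+1}$ is either a one-letter passage or has range greater than $\gap{a_{n-1}}$. Either way, its range exceeds every gap of index $n$. The other factors are handled as follows.
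\begin{itemize}
\item For $c_{n+1}$, $d_{n+1}$, and $b_{n+1}$, we have $\rho(z_n)>\gap{c_n}$, $\rho(e_n)>\gap{d_n}$, and $\rho(x_n)>\gap{b_{n-r+1}}>\gap{b_n}$, respectively.
\item For $z_{n+1}$, we have $\rho(a_n)>\gap{y_{n-1}}>\gap{z_n}$ and $\rho(c_{n+1})=\gap{c_n}>\gap{z_n}$.
\item For $e_{n+1}$ and $a_{n+1}$, both $\rho(b_n)$ and $\rho(d_{n+1})$ are at least $\gap{d_n}$, which exceeds $\gap{e_n}$ and $\gap{a_n}$.
\item For $y_{n+r}$, both $\rho(c_{n+1})$ and $\rho(a_{n+1})$ exceed $\gap{y_n}$.
\item For $x_{n+r}$, both $\rho(d_{n+1})$ and $\rho(b_{n+1})$ exceed $\gap{x_n}$.
\end{itemize}
This completes the induction.

\subsection*{Step 4} (\emph{Construction of the points}):
We show that for every $n\geq1$, the sequences
\begin{equation}\label{eq:itineraries}
v_n^{\,l_n-1}\,v_{n+\kappa}^{\,l_{n+\kappa}-1}\,v_{n+2\kappa}^{\,l_{n+2\kappa}-1}\cdots
\qquad\text{and}\qquad
w_n^{\,m_n-1}\,w_{n+\kappa}^{\,m_{n+\kappa}-1}\,w_{n+2\kappa}^{\,m_{n+2\kappa}-1}\cdots
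\end{equation}
are itineraries of points.

Set $\Delta_n=\gap{c_{n+1}}+\gap{a_{n+1}}$ and
$$
\xi_n=\sum_{i\geq0}(l_{n+i\kappa}-1)\Delta_{n+i\kappa}.
$$
We have $l_{n+\kappa}\Delta_{n+\kappa}<\gap{y_{n+\kappa}}<\gap{a_{n+1}}<\Delta_n$. By induction on the number of terms, every partial sum of the series is at most $l_n\Delta_n$. Therefore
$$
(l_n-1)\Delta_n<\xi_n\leq l_n\Delta_n<\gap{y_n}.
$$
The passages $c_{n+1}$ and $a_{n+1}$ have sign $+$ and ranges greater than $\gap{y_n}$, and together they lead from $0$ to $0$. By Lemma~\ref{lem:passage}(1), the point $\xi_n$ follows $v_n^{\,l_n-1}$ and arrives at $\xi_{n+\kappa}$. So its itinerary is the first sequence in~\eqref{eq:itineraries}.

Similarly, set $\Delta_n'=\gap{d_{n+1}}+\gap{b_{n+1}}+\gap{y_{n+1}}$ and $\xi_n'=\sum_{i\geq0}(m_{n+i\kappa}-1)\Delta'_{n+i\kappa}$. Now $m_{n+\kappa}\Delta'_{n+\kappa}<\gap{x_{n+\kappa}}<\gap{b_{n+1}}<\Delta'_n$, and so
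$$
(m_n-1)\Delta_n'<\xi_n'\leq m_n\Delta_n'<\gap{x_n}.
$$
The passages $d_{n+1},b_{n+1},y_{n+1}$ have sign $-$ and ranges greater than $\gap{x_n}$, and they also lead from $0$ to $0$. Thus the itinerary of $-\xi_n'$ is the second sequence in~\eqref{eq:itineraries}.

\subsection*{Step 5} (\emph{Analysis of the limiting measures}):
Fix a word $W$. Each junction in a concatenation creates at most $|W|$ new occurrences of $W$. By~\eqref{eq:words},
$$
u_{n+1}=c_{n+1}z_n(a_nc_{n+1})^{j_n}a_{n+1},\qquad
u'_{n+1}=d_{n+1}e_n(b_ny_nd_{n+1})^{k_n}b_{n+1}y_{n+1}.
$$
Both words have length at least $L_{n+1}$, and by~\eqref{eq:lengths} at most $24L_n$ of their letters lie outside the displayed power. Hence
$$
\operatorname{fr}(W,u_{n+1})=\operatorname{fr}(W,u_n)+O\Bigl(\frac{L_n}{L_{n+1}}+\frac{|W|}{L_n}\Bigr),
$$
and likewise for $u_n'$. The errors are summable. So there are shift-invariant probability measures $\alpha$ and $\beta$ on the full shift such that
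$$
\operatorname{fr}(W,u_n)\to\alpha([W])\quad\text{and}\quad\operatorname{fr}(W,u_n')\to\beta([W])
$$
for every $W$.

These two measures are different. All letters of $u_1=c_1z_1a_1$ label intervals to the right of $0$, and no letter of $u_1'=d_1e_1b_1y_1$ does. In passing from index $n$ to $n+1$, the proportion of such letters changes by at most $24L_n/L_{n+1}$, and the sum of these quantities is less than $1/2$.

Next, write
$$
v_n=c_nz_na_nd_ne_nb_ny_n,\qquad w_n=d_ne_nb_nx_ny_{n+1}.
$$
As $n\to\infty$, we have $|z_n|\sim\theta_nL_n$ and $|e_n|\sim|y_{n+1}|\sim L_n$, while the other factors have length $O(L_{n-1})$. Apart from negligible prefixes, the words $z_n$, $e_n$, and $y_{n+1}$ are powers of cyclic permutations of $u_{n-1}$, $u'_{n-1}$, and $v_{n+1-r}$, respectively. Set $\tau_n=\theta_n/(1+\theta_n)$ and $\nu_\tau=\tau\alpha+(1-\tau)\beta$. Since $n+1-r\equiv n-1\pmod\kappa$, we obtain
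\begin{equation}\label{eq:limits}
\operatorname{fr}(W,v_n)=\nu_{\tau_n}([W])+o(1),\qquad
\operatorname{fr}(W,w_n)=\nu_{\tau_{n-1}/2}([W])+o(1).
\end{equation}

The blocks $v_n^{\,l_n-1}$ and $w_n^{\,m_n-1}$ have length $(1+o(1))L_{n+\kappa+1}$. The words $v_{n+\kappa}$ and $w_{n+\kappa}$ that come next in~\eqref{eq:itineraries} have length at most $21L_{n+\kappa}$. So in a long prefix of either sequence, the final incomplete copy of a word $v_i$ or $w_i$ is negligible. By~\eqref{eq:limits} and the periodicity of $(\tau_n)$, the two sequences in~\eqref{eq:itineraries} are generic for $\nu_{\tau_n}$ and $\nu_{\tau_{n-1}/2}$.

The numbers $\tau_n$ take $\kappa$ distinct values in $(1/2,2/3]$. Since $\alpha\neq\beta$, we have found $2\kappa$ distinct measures on $X$. None of them is ergodic, and each has a generic sequence that is the itinerary of a point.

These measures are nonatomic. Indeed, let $\nu$ be one of them, with generic itinerary $\omega$. An atom of $\nu$ is a periodic sequence $VVV\cdots$, and if there is one then $\omega$ contains every power of $V$. Since orbits are bounded, the translation $f_V$ must be the identity, and so every point of $C(V)$ is periodic. Then $\omega$ is eventually periodic and $\nu$ is ergodic, a contradiction.

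By Lemma~\ref{lem:coding} and the remark after it, $f$ has $2\kappa$ distinct nonatomic generic measures that are not ergodic. Since $X$ has only countably many periodic sequences, the ergodic decomposition of any one of the measures $\nu$ involves at least two nonatomic ergodic measures. These correspond to two further nonatomic generic measures of $f$. The total is at least
$$
2\kappa+2=2N-16.\qedhere
$$
\end{proof}

\end{document}
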